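\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\BG}{\mathbf G}
\newcommand{\BB}{\mathbf B}
\newcommand{\bb}{\mathbf b}
\newcommand{\tH}{\mathsf H}
\newcommand{\tL}{\mathsf L}
\newcommand{\N}{\mathbb N}
\newcommand{\la}{\lambda}
\newcommand{\vare}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Solomyak's theorem on metric graphs]
{On Solomyak's theorem for the weighted Laplacian on metric graphs:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Solomyak's estimate
$n^2\la_n^\pm\le|\BG|\int_\BG V_\pm\,dx$, and of the accompanying Weyl
formula, for the equation $-\la\Delta u=Vu$ with a real weight
$V\in\tL^1(\BG)$ on a finite or infinite graph of finite total length. The
estimate is obtained by walking along each edge twice and cutting the walk
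into $2n$ equal parts.
\end{abstract}
\maketitle

\section{Introduction}

The Laplacian $\Delta$ on a metric graph $\BG$ acts as the second derivative
along the edges, which are coupled at the vertices by continuity and
Kirchhoff's condition. Given a vertex $x_0$ and a real weight $V$, consider
the problem
\begin{equation}\label{1:pr}
-\la\Delta u=Vu;\qquad u(x_0)=0,\quad u'(v)=0\ \text{ for }\
v\in\partial\BG\setminus\{x_0\},
\end{equation}
where $\partial\BG$ is the set of vertices of degree one. The problem is
understood in the variational sense, see Section 3. We write $\la_n^+$ and
$-\la_n^-$ for its positive and negative eigenvalues, listed with multiplicity
in order of decreasing modulus. A list which is finite is continued by zeros.
Further, $|\BG|$ is the total length of the graph and $V_\pm=\max(\pm V,0)$.

Our purpose is to simplify the proof of the following result of M.~Solomyak
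\cite[Theorem 1.1]{S1}.

\begin{thm}\label{1:main}
Suppose that $\BG$ is connected, $|\BG|<\infty$, and $V\in\tL^1(\BG)$ is
real-valued. Then, for every choice of the vertex $x_0$,
\begin{equation}\label{1:est}
\la_n^\pm\le\frac{|\BG|\int_\BG V_\pm\,dx}{n^2},\qquad n\in\N,
\end{equation}
and
\begin{equation}\label{1:weyl}
\lim_{n\to\infty}n\sqrt{\la_n^\pm}=\frac1\pi\int_\BG\sqrt{V_\pm}\,dx.
\end{equation}
\end{thm}

The model for \eqref{1:est} is a string of length $\ell$ and mass $M$ with
both ends fixed. For it one has the classical inequality
$\la_n\le\ell M/(4n^2)$, see M.G.~Krein \cite{Kr}. The proof for graphs in
\cite{S1} has four stages. The cycles are cut to produce a tree. A partition
theorem for superadditive functions of subtrees is established, by a splitting
lemma and induction. This theorem is used to approximate Sobolev functions by
step functions. Finally, infinite graphs are reached by taking limits of the
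marked points of the partitions in a compactification of $\BG$.

None of these stages is needed. A finite graph can be traversed by a walk which
starts and ends at $x_0$ and uses each edge twice. Along this walk, a function
vanishing at $x_0$ becomes a function on a segment vanishing at \emph{both}
ends, and its Rayleigh quotient does not change. The length and the mass are
doubled, and this is exactly compensated by the factor $1/4$ in the inequality
for the string. Thus the only object to be partitioned is a segment, and for
that the intermediate value theorem suffices. We include the one-dimensional
argument, so the proof uses only the variational principle for compact
operators and the Dirichlet spectrum of an interval.

The doubling of edges is a known device. It was used by S.~Nicaise \cite{N} and
by P.~Kurasov and S.~Naboko \cite{KN} to estimate the spectral gap of the
unweighted Laplacian; see the exposition in \cite[Section 4]{Ke}. Eulerian
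cycles have also been applied to ground states of Schr\"odinger operators
\cite{KKT} and to higher eigenvalues of unweighted operators, see e.g.\
\cite{MR}. Cutting a domain into pieces adapted to the weight, and extending an
asymptotic formula from a dense set of weights by means of a uniform estimate,
are methods of M.Sh.~Birman and Solomyak \cite{BS}. In particular, we pass from
\eqref{1:est} to \eqref{1:weyl} along the lines of \cite{S1}. The difference is
that we start from step weights and prove the perturbation step, so that
neither the Weyl formula for $\tL^1$ weights on an interval nor the continuity
lemma of \cite{BS} has to be quoted.

Among related results, \cite{S2} extends the approximation by step functions to
$\tL^p$-spaces and measures, \cite{EHL} treats Hardy-type operators on trees,
and \cite{F} gives the sharp bounds for all eigenvalues of the unweighted
Laplacian, by splitting trees and symmetrization. The contribution of the
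present note is the observation that doubling yields \eqref{1:est} for all $n$
and all weights, with no loss in the constant. We have not found this
observation in the literature.

The walk is constructed in Section 2. Section 3 contains the variational
setting and the statement of one auxiliary inequality, Theorem \ref{3:aux}.
Both theorems are proved in Section 4. The remarks in Section 5 are not used in
the proofs.

\section{Graphs. A closed walk on a graph}

As in \cite{S1}, the graph $\BG$ is connected, its vertices have finite degree,
and its edges are segments of positive length, equipped with the Lebesgue
measure $dx$. There may be infinitely many edges, but their lengths have a
finite sum $|\BG|$. Multiple edges and loops are allowed.

The combinatorial distance from $x_0$ to an edge is the least number of edges
in a path from $x_0$ to one of its endpoints. Each value of this distance is
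taken by finitely many edges, so we can list all the edges as $e_1,e_2,\ldots$
in order of non-decreasing distance. Put
\[
G_0=\{x_0\},\qquad G_m=G_{m-1}\cup e_m.
\]
By the choice of the order, $e_m$ has an endpoint in $G_{m-1}$. If the list of
edges is finite, we put $G_m=\BG$ for all the remaining $m$.

\begin{lem}\label{2:walk}
For each $m$ there is a walk in $G_m$ from $x_0$ to $x_0$ which traverses every
edge of $G_m$ exactly twice.
\end{lem}

\begin{proof}
For $G_0$ take the trivial walk. The walk for $G_{m-1}$ visits an endpoint of
$e_m$. At one such visit, insert a trip along $e_m$ and back.
\end{proof}

Let $\gamma:[0,\ell]\to G_m$, where $\ell=2|G_m|$, be this walk parametrized by
arc length. Then
\begin{equation}\label{2:twice}
\gamma(0)=\gamma(\ell)=x_0,\qquad
\int_0^\ell f(\gamma(t))\,dt=2\int_{G_m}f\,dx\quad\text{for }f\in\tL^1(\BG).
\end{equation}

\section{Variational setting}

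\subsection{The Sobolev space}
We write $\|\cdot\|_p$ for the norm of $\tL^p(\BG)$. Let $\tH=\tH^1(\BG,x_0)$
consist of the continuous functions $u$ on $\BG$ which belong to $\tH^1$ on
each edge and satisfy $u(x_0)=0$ and $\|u'\|_2<\infty$. Integrating $u'$ along
a simple path from $x_0$ to $x$ and using Cauchy's inequality, we get
\begin{equation}\label{3:sup}
|u(x)|^2\le|\BG|\,\|u'\|_2^2,\qquad u\in\tH,\ x\in\BG.
\end{equation}
Hence $\tH$ is a Hilbert space with the norm $\|u'\|_2$, and point evaluations
are continuous on it. The following inequality is the core of the proof.

\begin{thm}\label{3:aux}
Let $V\in\tL^1(\BG)$ be non-negative and vanish outside some $G_m$. For every
$n\in\N$ there are points $x_1,\ldots,x_{n-1}\in\BG$, not necessarily distinct,
such that
\begin{equation}\label{3:ineq}
\int_\BG V|u|^2dx\le\frac{|\BG|\,\|V\|_1}{n^2}\,\|u'\|_2^2
\end{equation}
for all $u\in\tH$ vanishing at these points.
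\end{thm}

\subsection{The operator and its counting function}
Let $V\in\tL^1(\BG)$ be real. By \eqref{3:sup}, the form
$\bb_V[u]=\int_\BG V|u|^2dx$ is bounded on $\tH$, so it defines a bounded
self-adjoint operator $\BB_V$ in $\tH$. The equation $\BB_Vu=\la u$ reads
\[
\la\int_\BG u'\overline{\varphi'}\,dx=\int_\BG Vu\overline\varphi\,dx
\qquad\text{for all }\varphi\in\tH,
\]
which is the weak form of \eqref{1:pr}. As in \cite{S1}, the eigenvalues of
\eqref{1:pr} are by definition those of $\BB_V$.

We shall see in Section 4 that $\BB_V$ is compact. For $\la>0$, let
$N(\la,V)=\#\{n:\la_n^+>\la\}$. We use the variational principle for compact
self-adjoint operators in the form
\begin{equation}\label{3:var}
N(\la,V)=\min\bigl\{\operatorname{codim}F:\
\bb_V[u]\le\la\|u'\|_2^2\ \text{ for all }u\in F\bigr\},
\end{equation}
where $F$ runs over the closed subspaces of $\tH$. Intersecting two such
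subspaces gives
\begin{equation}\label{3:sum}
N(\la+\la',V+U)\le N(\la,V)+N(\la',U).
\end{equation}

\section{Proof of the theorems}

\subsection{Proof of Theorem \ref{3:aux}}
Put $L=|\BG|$ and $M=\|V\|_1$; we may assume that $M>0$. Let $\gamma$ be the
walk in $G_m$ from Section 2, and let $W=V\circ\gamma$. By \eqref{2:twice}, the
integral of $1/L+W/M$ over $[0,\ell]$ is at most $4$. Choose points
$0=t_0<t_1<\ldots<t_{2n}=\ell$ which divide this integral into $2n$ equal
parts. For each $I_j=[t_{j-1},t_j]$, the inequality between the geometric and
the arithmetic mean gives
\begin{equation}\label{4:piece}
\frac{|I_j|}{L}\cdot\frac1M\int_{I_j}W\,dt
\le\frac14\biggl(\frac{|I_j|}{L}+\frac1M\int_{I_j}W\,dt\biggr)^2
\le\frac1{n^2}.
\end{equation}

Take $x_i=\gamma(t_{2i})$ for $1\le i\le n-1$. Let $u\in\tH$ vanish at these
points, and put $w=u\circ\gamma$. The function $w$ is continuous and piecewise
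$\tH^1$, so $w\in\tH^1(0,\ell)$, and $|w'|=|u'|\circ\gamma$ a.e. Since also
$u(x_0)=0$, the function $w$ vanishes at all of $t_0,t_2,\ldots,t_{2n}$. Thus
it vanishes at an endpoint of every $I_j$, and by Cauchy's inequality
$|w|^2\le|I_j|\int_{I_j}|w'|^2dt$ on $I_j$. Now \eqref{2:twice} and
\eqref{4:piece} yield
\[
2\int_\BG V|u|^2dx=\sum_{j=1}^{2n}\int_{I_j}W|w|^2dt
\le\frac{LM}{n^2}\sum_{j=1}^{2n}\int_{I_j}|w'|^2dt
\le\frac{2LM}{n^2}\,\|u'\|_2^2,
\]
which is \eqref{3:ineq}.\qed

\subsection{Proof of Theorem \ref{1:main}}
1. \emph{The estimate.} Apply Theorem \ref{3:aux} to the weight equal to
$V_\pm$ on $G_m$ and to zero elsewhere, and use \eqref{3:sup} outside $G_m$.
For each sign we obtain a closed subspace of codimension at most $n-1$ on which
\begin{equation}\label{4:tail}
\pm\bb_V[u]\le
|\BG|\biggl(\frac{\|V_\pm\|_1}{n^2}+\int_{\BG\setminus G_m}|V|\,dx\biggr)
\|u'\|_2^2.
\end{equation}
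The last integral tends to zero as $m\to\infty$. Let $P$ be the orthogonal
projection onto the intersection of the two subspaces. Then $\BB_V-P\BB_VP$ has
finite rank, and $\|P\BB_VP\|$ is arbitrarily small for large $m$ and $n$.
Hence $\BB_V$ is compact. By \eqref{3:var}, applied to $\pm V$, the number
$\la_n^\pm$ does not exceed the coefficient of $\|u'\|_2^2$ in \eqref{4:tail}.
Letting $m\to\infty$ with $n$ fixed, we get \eqref{1:est}. In particular,
\begin{equation}\label{4:count}
\sqrt\la\,N(\la,V)\le\bigl(|\BG|\,\|V\|_1\bigr)^{1/2},\qquad\la>0.
\end{equation}

\smallskip
2. \emph{The asymptotics for step weights.} Put
$A(V)=\pi^{-1}\int_\BG\sqrt{V_+}\,dx$. To obtain \eqref{1:weyl}, it is enough
to show that
\begin{equation}\label{4:as}
\sqrt\la\,N(\la,V)\to A(V),\qquad\la\to0+.
\end{equation}
Indeed, for $c>0$ the inequality $n\sqrt{\la_n^+}>c$ means that
$N(c^2n^{-2},V)\ge n$. By \eqref{4:as}, for large $n$ this is true if $c<A(V)$
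and false if $c>A(V)$. For $\la_n^-$, replace $V$ by $-V$.

Consider first a \emph{step weight} $U$, equal to real constants
$c_1,\ldots,c_k$ on disjoint closed segments $J_1,\ldots,J_k$, each interior to
an edge, and to zero elsewhere. The functions vanishing at the endpoints of all
$J_i$ form a subspace of $\tH$ of codimension at most $2k$. By the variational
principle, restricting $\bb_U$ to this subspace changes the counting function
by at most $2k$. The subspace is the orthogonal sum of the spaces
$\tH^1_0(J_i)$ and of the space of functions vanishing on all $J_i$. The form
$\bb_U$ splits accordingly. It is zero on the last summand, and on
$\tH^1_0(J_i)$ it is diagonalized by sines, with the eigenvalues
$c_i|J_i|^2/(\pi r)^2$, $r\in\N$. Therefore
\[
N(\la,U)=\sum_{i=1}^k\frac{|J_i|\sqrt{(c_i)_+}}{\pi\sqrt\la}+O(1)
=\frac{A(U)}{\sqrt\la}+O(1).
\]

\smallskip
3. \emph{The asymptotics for arbitrary weights.} Step weights are dense among
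the real functions in $\tL^1(\BG)$. Given $0<\vare<1$, choose a step weight $U$
with $|\BG|\,\|V-U\|_1\le\vare^3$. By \eqref{4:count}, we have
$N(\vare\la,\pm(V-U))\le\vare/\sqrt\la$, so \eqref{3:sum} gives
\[
N\bigl((1+\vare)\la,U\bigr)-\frac{\vare}{\sqrt\la}\le N(\la,V)
\le N\bigl((1-\vare)\la,U\bigr)+\frac{\vare}{\sqrt\la}.
\]
By Step 2, every limit point of $\sqrt\la\,N(\la,V)$ as $\la\to0+$ lies between
$(1+\vare)^{-1/2}A(U)-\vare$ and $(1-\vare)^{-1/2}A(U)+\vare$. Moreover,
\[
\pi|A(V)-A(U)|\le\int_\BG|V-U|^{1/2}dx
\le\bigl(|\BG|\,\|V-U\|_1\bigr)^{1/2}\le\vare^{3/2}.
\]
Letting $\vare\to0$, we obtain \eqref{4:as}.\qed

\section{Complementary remarks}

\subsection{Sharpness}
In the class of all graphs, the constant in \eqref{1:est} cannot be lowered for
any $n$; compare \cite{S2}. Take the star with centre $x_0$ and $n$ edges of
length one. Let $V=1/h$ on the outer part of length $h<1$ of each edge, and
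$V=0$ elsewhere. Then \eqref{1:est} says that $\la_n^+\le1$. On the
$n$-dimensional space of functions $u\in\tH$ which are linear on each edge, we
have $\bb_V[u]\ge(1-h)^2\|u'\|_2^2$. Hence $\la_n^+\ge(1-h)^2$, and $h$ can be
arbitrarily small.

\subsection{The role of the condition at $x_0$}
The condition $u(x_0)=0$ supplies the two zeros of $w$ at the ends of the walk.
The auxiliary Theorem 3.2 of \cite{S1} provides $n-1$ points for which
\eqref{3:ineq} holds even without this condition. We do not reprove that
statement, or the partition theorem behind it, since Theorem \ref{1:main}
requires neither.

\end{document}
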